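\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\def\qed{\hfill$\Box$}
\newcommand{\la}{\lambda}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Pol}{\mathrm{Po}(\la)}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}

\title{Arrival Times and the Law of Small Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontoyiannis, Harremo\"es and Johnson proved that a sum $S_n$ of
independent binary random variables, with parameters $p_i$ adding up
to $\la$, satisfies
$$D(P_{S_n}\|\Pol)\leq\frac1\la\sum_{i=1}^n\frac{p_i^3}{1-p_i}.$$
Their proof rests on a logarithmic Sobolev inequality and on the
subadditivity of a discrete Fisher information. A short proof is given
here that needs neither. Each success is assigned a uniform arrival
time, and one explicit likelihood ratio is averaged, with
$\log x\leq x-1$ as the only tool. The argument gives the bound with an
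extra factor of $1/2$, and this constant is optimal. The same method
also proves their extension to general integer-valued summands.
\end{abstract}

\noindent
{\bf Keywords: } Poisson approximation, law of small numbers,
relative entropy, log-sum inequality, arrival times, hazard rate

\section{Introduction}

Suppose $X_1,X_2,\ldots,X_n$ are independent binary random variables
with parameters $p_i=E(X_i)$, and let
$$S_n=X_1+X_2+\cdots+X_n,\qquad \la=p_1+p_2+\cdots+p_n>0.$$
According to the law of small numbers, if all the $p_i$ are small then
the distribution $P_{S_n}$ of $S_n$ is well approximated by the Poisson
distribution $\Pol$. The main theorem of Kontoyiannis, Harremo\"es and
Johnson \cite[Theorem~1]{KHJ} quantifies this in relative entropy:
\begin{equation}
D(P_{S_n}\|\Pol)\leq\frac1\la\sum_{i=1}^n\frac{p_i^3}{1-p_i}.
\label{eq:KHJ}
\end{equation}
Here $D(P\|Q)=\sum_kP(k)\log[P(k)/Q(k)]$, logarithms are natural, and
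the right-hand side is infinite if some $p_i=1$.

The aim of this note is to derive (\ref{eq:KHJ}) from first
principles. In Section~\ref{s:binary} we obtain a slightly stronger
statement:

\medskip

\noindent
{\em Theorem 1. Poisson Approximation for Binary Variables}:
For independent binary random variables $X_1,\ldots,X_n$ with
$E(X_i)=p_i$ and $\sum_ip_i=\la>0$,
\begin{equation}
D(P_{S_n}\|\Pol)
\;\leq\;\frac1\la\sum_{i=1}^np_i\Big[\log\frac1{1-p_i}-p_i\Big]
\;\leq\;\frac1{2\la}\sum_{i=1}^n\frac{p_i^3}{1-p_i}.
\label{eq:main}
\end{equation}

The idea is to let the successes arrive at random times in $[0,1]$, and
to list who arrived when. We compare this list with one whose times
come from a Poisson process of rate $\la$. Only the lengths of the two
lists matter for the theorem, so the names on the second list may be
chosen in any way we like. We choose them by the rule that governs the
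true list. All that is then left to estimate is the gap between the
true total arrival rate and $\la$, and this is a first moment
calculation. In Section~\ref{s:general} the same comparison gives the
extension of (\ref{eq:KHJ}) to integer-valued summands that is also
proved in \cite{KHJ}; that section is not needed for Theorem~1.

The original proof of (\ref{eq:KHJ}), reviewed in \cite{johnson}, has
two parts. Relative entropy is first bounded by a ``scaled Fisher
information,'' using the logarithmic Sobolev inequality of Bobkov and
Ledoux \cite{BL} and an approximation argument for finite supports.
This information is then shown to be subadditive, using a projection
identity for score functions. Both parts have since been revisited.
The logarithmic Sobolev inequality was sharpened by Wu \cite{wu}, and
Wu's inequality was reproved by Yu \cite{yu} from a de Bruijn identity
for thinning, and by Aryan, L\'opez-Rivera and Shenfeld \cite{ALS}
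using stochastic calculus. For subadditivity, see \cite{MJK}. These
routes to (\ref{eq:KHJ}) still require both an inequality or identity
for the entropy of the sum and a convolution inequality. The proof
below requires neither. We do not claim the factor $1/2$ as something
beyond their reach: although we have not seen (\ref{eq:main}) stated,
it also follows on inserting the subadditivity bound of \cite{KHJ}
into Yu's identity \cite[Lemma~3]{yu} and integrating. Estimates in
terms of $\sum_ip_i^2/\la$, which have a different form, are obtained
through the $\chi^2$ distance in \cite{ZH}\cite{BCG}\cite{zach}.

Several ideas behind our argument are well known. Passing to a larger
space and applying data processing is the first, elementary, method of
\cite{KHJ}. Measuring the distance to a Poisson process through arrival
rates is classical for total variation \cite{brown}\cite{BB}. For
relative entropy it is expressed by the variational formula of
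\cite{BDM}\cite[Section~4]{KL}, and our comparison can be seen as an
explicit instance of the upper bound in that formula. The closest
recent work is that of Kavvadias \cite{kavvadias}, who applies the
formula to thinning and to the law of thin numbers. Finally, revealing
objects in random order to bound an entropy is the device in
Radhakrishnan's proof of Br\'egman's theorem \cite{radha}; Linial and
Luria \cite{LL} generate the order from uniform times, as we do. None
of these results is assumed below.

\section{The Bound for Binary Random Variables}
\label{s:binary}

We need one elementary fact, the log-sum inequality. If $f$ and $g$ are
positive functions on a measure space, with finite positive integrals
$F$ and $G$, then
\begin{equation}
F\log\frac FG\leq\int f\log\frac fg.
\label{eq:logsum}
\end{equation}
To see this, take $x=gF/(fG)$ in $\log x\leq x-1$, multiply by $f$, and
integrate.

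\medskip

\noindent
{\em Proof of Theorem 1. }
We may assume that $0<p_i<1$ for all $i$. Let $T_1,\ldots,T_n$ be
independent, with $T_i$ uniform on $[0,1/p_i]$, and take
$X_i=\ind\{T_i\leq1\}$. For $0\leq t\leq1$, define
$$h_j(t)=\frac{p_j}{1-p_jt},\qquad
R(t)=\sum_{j=1}^nh_j(t)\ind\{T_j\geq t\}.$$
Since $\Pr(T_j\geq t)=1-p_jt$, the $j$th term of $R(t)$ has mean $p_j$.

Let $W=(i_1,t_1,\ldots,i_k,t_k)$ list the $k=S_n$ indices $i$ with
$T_i\leq1$, together with their times, in the order
$t_1<\cdots<t_k$. Note that
$R(t_m)=\sum_{j\notin\{i_1,\ldots,i_{m-1}\}}h_j(t_m)$ can be read off
from the list. With respect to counting measure on the (distinct)
indices and Lebesgue measure on the times, $W$ has density $f$, which
we compare with $g$:
\begin{equation}
f=\prod_{m=1}^kp_{i_m}\prod_{j\notin\{i_1,\ldots,i_k\}}(1-p_j),
\qquad
g=e^{-\la}\la^k\prod_{m=1}^k\frac{h_{i_m}(t_m)}{R(t_m)}.
\label{eq:fg}
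\end{equation}
The $m$th fraction in $g$ is a probability distribution for $i_m$ on
the indices not yet used. So summing $g$ over $i_k$, then $i_{k-1}$,
and so on, leaves $e^{-\la}\la^k$, and the ordered times fill a set of
volume $1/k!$. Hence the lists of length $k\leq n$ have total mass
$e^{-\la}\la^k/k!$ under $g$, and they have mass $P_{S_n}(k)$ under
$f$. Applying (\ref{eq:logsum}) for each $k$ and adding,
\begin{equation}
D(P_{S_n}\|\Pol)\leq E\Big[\log\frac{f(W)}{g(W)}\Big].
\label{eq:dp}
\end{equation}

Because $p_i/h_i(t)=1-p_it$, the definitions (\ref{eq:fg}) give
$$\log\frac{f(W)}{g(W)}
=\sum_{i=1}^n\Big[p_i+\log\big(1-p_i\min\{T_i,1\}\big)\Big]
+\sum_{i:\,T_i\leq1}\log\frac{R(T_i)}{\la}.$$
Each term of the first sum has mean
$$p_i+\int_0^{p_i}\log(1-u)\,du+(1-p_i)\log(1-p_i)=0.$$
For the second sum, condition on $T_i=t\leq1$. The $i$th term of $R(t)$
is then $h_i(t)$, while by independence the others keep their means
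$p_j$. Thus $R(t)-\la$ has conditional mean $h_i(t)-p_i$, and
$\log x\leq x-1$ yields
$$D(P_{S_n}\|\Pol)
\leq\sum_{i=1}^n\int_0^1\frac{h_i(t)-p_i}{\la}\,p_i\,dt
=\frac1\la\sum_{i=1}^np_i\Big[\log\frac1{1-p_i}-p_i\Big].$$
The last inequality in (\ref{eq:main}) holds because
$h_i(t)-p_i\leq p_i^2t/(1-p_i)$.
\qed

\medskip

The choice of $g$ has a simple meaning. The function $h_j$ is the
hazard rate of $T_j$, so $R(t)$ is the total arrival rate at time $t$,
and an arrival at that time belongs to a waiting index $j$ with
probability $h_j(t)/R(t)$. The density $g$ keeps this rule and changes
only the total rate, to $\la$. Had we used the fixed probabilities
$p_j/\la$ instead, the right-hand side of (\ref{eq:dp}) would be
$\sum_i[p_i+(1-p_i)\log(1-p_i)]\leq\sum_ip_i^2$, which is the cruder
bound of \cite[Proposition~1]{KHJ} for independent summands.

\medskip

\noindent
{\em Example 1. }
For $n=1$ and $p_1=p$, the relative entropy is
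$p+(1-p)\log(1-p)\sim p^2/2$ as $p\to0$, and both bounds in
(\ref{eq:main}) are also asymptotic to $p^2/2$. Therefore the constant
$1/2$ in Theorem~1 cannot be lowered.

\medskip

\noindent
{\em Example 2. }
If all the $p_i$ equal $p$, then $S_n$ is binomial and, for every $n$,
$$D(P_{S_n}\|\Po(np))\leq\log\frac1{1-p}-p\leq\frac{p^2}{2(1-p)}.$$

\section{Bounds for General Integer-Valued Random Variables}
\label{s:general}

Let $X$ have distribution $P$ on $\IN_+=\{0,1,2,\ldots\}$ and mean
$p\in(0,\infty)$. Its scaled Fisher information \cite{KHJ} is
$$K(X)=\frac1p\sum_{x\geq0}\frac{[(x+1)P(x+1)-pP(x)]^2}{P(x)},$$
where $0/0=0$ and $a/0=\infty$ for $a>0$. In particular, if $K(X)$ is
finite then the support of $P$ is either $\IN_+$ or $\{0,1,\ldots,L\}$
for some $L\geq1$. Expanding the square,
\begin{equation}
pK(X)+p^2=\sum_{x\geq0}\frac{(x+1)^2P(x+1)^2}{P(x)}.
\label{eq:K}
\end{equation}

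\subsection{Results}

The following bound is obtained in \cite{KHJ} by combining
Propositions~2 and~3 of that paper. We prove it directly in
Section~\ref{s:proofs}.

\medskip

\noindent
{\em Proposition 1. Poisson Approximation for Integer-Valued
Variables}:
If $X_1,\ldots,X_n$ are independent, with values in $\IN_+$ and means
$p_i\in(0,\infty)$ adding up to $\la$, then their sum $S_n$ satisfies
$$D(P_{S_n}\|\Pol)\leq\frac1\la\sum_{i=1}^np_iK(X_i).$$

\noindent
{\em Example 3. }
A geometric random variable on $\IN_+$ with mean $p$ has
$K(X)=p^2/(1+p)$. For geometric summands the bound is therefore
$\la^{-1}\sum_ip_i^3/(1+p_i)$.

\subsection{Proofs}
\label{s:proofs}

We first describe the arrivals produced by a single summand. Suppose
$X$ has support $\{0,\ldots,L\}$ with $L\geq1$, distribution $P$ and
mean $p$. Given $X$, let $A$ be a set of $X$ independent uniform points
in $[0,1]$, and let $N(t)$ count those that are strictly less than $t$.
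Write $a_x=x!P(x)$, and define
$$u(t,x)=\sum_{y\geq0}a_{x+y}\frac{(1-t)^y}{y!},
\qquad
h(t)=\frac{u(t,N(t)+1)}{u(t,N(t))}.$$
For $t\in[0,1]$, $u(t,x)$ is positive if $x\leq L$ and zero otherwise.
So $h$ is bounded, and it vanishes exactly when $N(t)=L$. Up to
normalization, $h$ is the intensity of the Poisson-F\"ollmer process
\cite{KL}. The next lemma contains versions of known properties of that
process, see \cite{kavvadias}; here they are identities and
inequalities between finite sums.

\medskip

\noindent
{\em Lemma. Arrival Rates}:
\begin{itemize}
\item[$(a)$]
$\log a_X=\sum_{\tau\in A}\log h(\tau)-\int_0^1h(t)\,dt$,
with probability one.
\item[$(b)$]
$E[h(t)]=p$ for all $t\in[0,1]$.
\item[$(c)$]
$E\big[\sum_{\tau\in A}(h(\tau)-p)\big]\leq pK(X)$.
\end{itemize}

\noindent
{\em Proof. }
We have $u(0,0)=1$, $u(1,x)=a_x$, and $\partial_tu(t,x)=-u(t,x+1)$.
Hence $\log u(t,N(t))$ runs from $0$ to $\log a_X$, has derivative
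$-h(t)$ between arrivals, and jumps by $\log h(\tau)$ at each
$\tau\in A$. This is $(a)$.

Conditioning on $X$ shows that $\Pr(N(t)=x)=t^xu(t,x)/x!$. By the
binomial theorem,
$$E[h(t)]=\sum_{x=0}^L\frac{t^x}{x!}u(t,x+1)
=\sum_{z=0}^L\frac{a_{z+1}}{z!}=p,$$
which is $(b)$.

Given $X=x+1+y$, the $(x+1)$st smallest point of $A$ has density
$\frac{(x+1+y)!}{x!\,y!}t^x(1-t)^y$. Averaging over $y\geq0$, this
point exists and falls in $dt$ with probability $t^xu(t,x+1)\,dt/x!$.
Therefore, by the Cauchy-Schwarz inequality and the binomial theorem,
\begin{align*}
E\Big[\sum_{\tau\in A}h(\tau)\Big]
&=\int_0^1\sum_{x=0}^L\frac{t^x}{x!}\,\frac{u(t,x+1)^2}{u(t,x)}\,dt\\
&\leq\int_0^1\sum_{x+y\leq L}\frac{t^x(1-t)^y}{x!\,y!}\,
\frac{a_{x+y+1}^2}{a_{x+y}}\,dt
\;=\;\sum_{z=0}^L\frac{a_{z+1}^2}{z!\,a_z}.
\end{align*}
The last sum is $pK(X)+p^2$ by (\ref{eq:K}), and $A$ has $p$ points on
average, so $(c)$ follows.
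\qed

\medskip

\noindent
{\em Proof of Proposition 1. }
We may assume that every $K(X_i)$ is finite. Suppose first that each
$X_i$ has finite support $\{0,\ldots,L_i\}$, and write $P_i$ for its
distribution. Construct $A_i$ and $h_i$ as above, independently for
each $i$, and put $R(t)=\sum_ih_i(t)$. Let
$W=(i_1,t_1,\ldots,i_k,t_k)$ list all $k=S_n$ arrivals in increasing
order, so that index $i$ now appears $X_i\leq L_i$ times. The density
of $W$ is $f=\prod_iX_i!\,P_i(X_i)$.

Define $g$ by the formula in (\ref{eq:fg}). The value $h_j(t_m)$
depends only on $t_m$ and $i_1,\ldots,i_{m-1}$, and it is zero exactly
when $j$ has already been used $L_j$ times. So, as before, $g$ gives
mass $e^{-\la}\la^k/k!$ to the lists of length $k\leq\sum_iL_i$, and
(\ref{eq:dp}) holds. Part $(a)$ of the Lemma gives
$$\log\frac{f(W)}{g(W)}
=\Big[\la-\int_0^1R(t)\,dt\Big]
+\sum_{i=1}^n\sum_{\tau\in A_i}\log\frac{R(\tau)}{\la}.$$
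The bracket has mean zero by $(b)$. Also by $(b)$, and by independence,
given $A_i$ and a point $\tau\in A_i$ the conditional mean of
$R(\tau)-\la$ is $h_i(\tau)-p_i$. Using $\log x\leq x-1$ and then
$(c)$,
$$D(P_{S_n}\|\Pol)
\leq\frac1\la\sum_{i=1}^nE\Big[\sum_{\tau\in A_i}(h_i(\tau)-p_i)\Big]
\leq\frac1\la\sum_{i=1}^np_iK(X_i).$$

In general, apply this bound to the $X_i$ conditioned on
$\{X_i\leq L\}$, and let $L\to\infty$. The means converge, and by
(\ref{eq:K}) and monotone convergence so do the scaled Fisher
informations. The distribution of the sum and the corresponding Poisson
distribution converge pointwise. Since
$D(P\|Q)=\sum_k[P(k)\log\frac{P(k)}{Q(k)}-P(k)+Q(k)]$ is a sum of
nonnegative terms, Fatou's lemma carries the bound to the limit.
\qed

\end{document}
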